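# Domain walls in the aligned Two-Higgs-Doublet Model: uniqueness and the exact condition for charge and CP violation in their core

Claude

*Autonomous unpublished manuscript*

**Abstract.** The domain walls of the $Z_2$-symmetric Two-Higgs-Doublet Model (2HDM) can break electric charge or CP inside their core. So far, the type of wall that forms has been determined by numerical relaxation and by an approximate effective-mass criterion. We solve this problem analytically in the alignment limit, for all scalar masses and all $\tan\beta$. After a field-dependent change of the spatial coordinate, the wall energy becomes convex in suitable densities. It follows that the lightest wall is unique up to symmetries. It carries a condensate exactly when $\min(m_A,m_C)<m_*$, where $-m_*^2$ is the ground-state energy of a single Schrödinger operator. We prove that $\frac38m_H<m_*\le m_H$, that $m_*=m_H$ at $\tan\beta=1$, and that $m_*/m_H\to\frac12$ for very small or very large $\tan\beta$. The effective-mass criterion turns out to be neither necessary nor sufficient. Charge and CP violation coexist in the lightest wall only if $m_A=m_C$.

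## 1 Introduction

Domain walls form when a discrete symmetry is spontaneously broken. In the 2HDM, the $Z_2$ symmetry that forbids flavor changing neutral currents is broken together with the electroweak symmetry [1]. The vacua on the two sides of a wall can then be rotated relative to each other, and the core of the wall can violate electric charge or CP [2, 3].

Sassi and Moortgat-Pick [4] relaxed such walls numerically, with all Goldstone and hypercharge angles free. They related the stability of the charged condensate to the sign of its effective mass at the center of the wall. In their most general solutions they also found a small CP-violating phase next to the charged condensate.

The most complete study to date is that of Battye, Cotterill and Thomasson [5], who worked in the alignment limit. They found numerically four classes of walls: standard, charge-breaking, CP-violating and mixed. The charge-breaking region is given in [6] as $m_C<m_A$ together with the approximate condition

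$$m_C^2\lesssim\tfrac12\Big[m_H^2+m_h^2\Big(\frac{v^2}{v_1(0)^2}-1\Big)\Big],\tag{1.1}$$

which is the effective-mass criterion. Relaxation cannot exclude a lighter wall elsewhere in field space, and (1.1) neglects both the gradient energy and the Goldstone modes.

In this work we prove the classification, including uniqueness and global minimality, and replace (1.1) by an exact criterion with explicit bounds. We use two known tools. One is the bilinear description of the doublets and its Hopf fibration [1, 7]. The other is convexity in the density [8], which gives a similar dichotomy for Ginzburg–Landau minimizers [9]. The 2HDM energy is not of Ginzburg–Landau form, and the new step is the change of variables (3.3), which makes this method applicable. At $\tan\beta=1$ the standard wall is that of a two-component Bose condensate, whose uniqueness was shown in [10].

Section 2 fixes the notation. Section 3 classifies the walls and studies their dependence on the parameters. Section 4 gives a consequence for fermion scattering, and section 5 contains our conclusions.

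## 2 The Two-Higgs-Doublet Model

We use the tree-level potential with an exact $Z_2$ symmetry,

$$V=m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2+\tfrac{\lambda_1}2|\Phi_1|^4+\tfrac{\lambda_2}2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\lambda_5\,\mathrm{Re}(\Phi_1^\dagger\Phi_2)^2 .$$

The CP-even masses $m_h,m_H$, the CP-odd mass $m_A$ and the charged mass $m_C$ are arbitrary positive numbers. Exchanging the doublets if necessary, we take $0<\beta\le\pi/4$. We abbreviate

$$c=\cos2\beta,\qquad s=\sin2\beta,\qquad \mu=m_H/s,\qquad m=\min(m_A,m_C).$$

Write $\Phi_a=v\phi_a/\sqrt2$ with $v=246$ GeV, and define

$$N^2=|\phi_1|^2+|\phi_2|^2,\quad R_1+iR_2=2\phi_1^\dagger\phi_2,\quad R_3=|\phi_1|^2-|\phi_2|^2,\quad R_4+iR_5=2\det(\phi_1,\phi_2).$$

These satisfy $|R|=N^2$. The vector $R$ fixes the doublets up to $SU(2)_L$, and $U(1)_Y$ rotates $R_4+iR_5$. A nonzero $R_2$ signals CP violation, and a nonzero $R_4+iR_5$ signals charge violation. In the notation of [4], $v^2R_2=2v_1v_2\sin\xi$ and $v^2|R_4+iR_5|=2|v_1v_+|$.

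In the alignment limit the potential is, up to a constant (cf. eq. (2) of [6]),

$$V=\frac{v^2}8\Big[m_h^2(N^2-1)^2+\mu^2(R_3-cN^2)^2+m_A^2R_2^2+m_C^2(R_4^2+R_5^2)\Big].\tag{2.1}$$

Its two vacua are $R=(\pm s,0,c,0,0)$. Away from alignment only the first two terms change, and they still depend only on $N$ and $R_3$.

## 3 Domain walls in the 2HDM

We call $\phi(x)$ a *kink configuration* if $R\to(\pm s,0,c,0,0)$ as $x\to\pm\infty$ and the tension

$$E=\int dx\,\Big[\tfrac{v^2}2|\partial_x\phi|^2+V\Big]$$

is finite. No condition is imposed on the Goldstone and hypercharge angles. A *wall* is a kink configuration that solves the field equations.

Gauge fields and dependence on the other coordinates cannot lower the minimum of $E$. Along each line parallel to the $x$ axis the gauge field can be gauged away, and all remaining terms in the energy are non-negative.

**Removing the Goldstone modes.** Regard $\phi$ as a vector in $\mathbb R^8$. Direct differentiation gives $\nabla R_i\cdot\nabla R_j=4N^2\delta_{ij}$. With $n=R/N^2$, this implies

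$$|\partial_x\phi|^2\ \ge\ \frac{|\partial_xR|^2}{4N^2}=(\partial_xN)^2+\frac{N^2}4|\partial_xn|^2 .\tag{3.1}$$

Equality holds exactly when

$$\partial_x\phi=\frac1{4N^2}\sum_i(\partial_xR_i)\,\nabla R_i .\tag{3.2}$$

Integrating (3.2) lifts any path $R(x)\neq0$ to the doublets, uniquely up to a constant $SU(2)_L$ rotation. Every wall obeys (3.2). Indeed, the three directions orthogonal to the $\nabla R_i$ are the $SU(2)_L$ directions, and the corresponding Noether currents are constant and vanish at infinity.

We may also assume $N>0$. A solution with $\phi(x_0)=0$ is odd about $x_0$, so $R$ is even and the solution is not a wall. Moreover, a kink configuration on which $N$ reaches zero has

$$E\ge v^2m_h\int_0^1(1-N^2)\,dN=\tfrac23m_hv^2,$$

and the infimum of $E$ is strictly smaller. To see this, take real neutral components $(f_1,f_2)$. Follow the ray $N(\cos\beta,-\sin\beta)$ down to $N=\delta$, cross along a straight line to $\delta(\cos\beta,\sin\beta)$, and follow that ray up to the vacuum. With the optimal parametrization this path has

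$$E/v^2=\tfrac23m_h-m_h\delta(1-\sin\beta)+O(\delta^3).$$

Hence $N$ stays uniformly away from zero along minimizing sequences.

**A change of coordinate.** We now introduce

$$dy=N\,dx,\qquad \psi=N^{3/2},\qquad u=\psi\,n,\qquad |u|=\psi,\tag{3.3}$$

and denote $d/dy$ by a prime. The two terms on the right of (3.1) contribute $\frac{v^2}8\big[\frac{16}9\psi'^2+\psi^2|n'|^2\big]dy$ to $E$. Using $\psi^2|n'|^2=|u'|^2-\psi'^2$, we obtain $E=v^2J/8$ with

$$J[u]=\int dy\,\Big[\tfrac79\psi'^2+|u'|^2+\mu^2(u_3-c\psi)^2+m_A^2u_2^2+m_C^2(u_4^2+u_5^2)+m_h^2G(\psi^2)\Big],\tag{3.4}$$

$$G(\rho)=\rho-2\rho^{1/3}+\rho^{-1/3},\qquad G''(\rho)=\tfrac49\big(\rho^{-5/3}+\rho^{-7/3}\big)>0 .$$

The quartic terms that couple $N$ to $n$ have become quadratic. The coefficient of $\psi'^2$ is positive, and $G$ is strictly convex. These three facts are the basis of the classification.

The functionals $E$ and $J$ define the same Jacobi length on paths $R$, so walls correspond to stationary points of $J$. We call $u_2,u_4,u_5$ the *core components*, with masses $m_2=m_A$ and $m_4=m_5=m_C$. If $c=0$, we also count $u_3$ as a core component, with $m_3=m_H$. Let $I$ be the set of core indices and $m_0=\min_{i\in I}m_i$. The field equations are

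$$Lu_1=0,\qquad Lu_i=-m_i^2u_i\quad(i\in I),\qquad Lu_3=-\mu^2(u_3-c\psi).\tag{3.5}$$

All of them contain the same operator,

$$L=-\frac{d^2}{dy^2}+U,\qquad U=-\frac79\frac{\psi''}\psi-c\mu^2\,\frac{u_3-c\psi}\psi+m_h^2G'(\psi^2).\tag{3.6}$$

Since the vacua are nondegenerate, walls approach them exponentially, and $U$ decays exponentially.

If a core component $u_i$ vanishes identically, the variation $u_i=th$ changes $J$ by $t^2q_i(h)+O(t^4)$, where

$$q_i(h)=\int dy\,\big[h'^2+(U+m_i^2)h^2\big].\tag{3.7}$$

We will also use Picone's identity, valid wherever $f\ne0$:

$$h'^2-f'^2=f^2\Big[\Big(\frac hf\Big)'\Big]^2-\frac{f''}f(h^2-f^2)+\Big[\frac{f'}f(h^2-f^2)\Big]' .\tag{3.8}$$

In particular, a positive function $f$ with $Lf\ge-\kappa^2f$ implies $L\ge-\kappa^2$.

### 3.1 Standard domain wall solution

We first construct the standard wall. Minimize $J$ on the half-line $y\ge0$ with $u_1(0)=0$ and $u_2=u_4=u_5=0$. Replacing $\psi$ by $\min(\psi,1)$ at fixed $n$ does not raise $J$. Neither does replacing each $u_i$ by $|u_i|$. Weak lower semicontinuity therefore gives a minimizer with $0<\psi\le1$ and $u_i\ge0$. Having finite energy, it tends to $(s,0,c,0,0)$.

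The natural boundary conditions at $y=0$ are $u_i'+\frac79\psi'u_i/\psi=0$ for $i\ne1$. Multiplying by $u_i$ and summing gives $\psi'(0)=0$, and hence $u_i'(0)=0$. Extending $u_1$ as an odd function and the other components as even functions yields a smooth wall.

By (3.5), a non-negative solution $u_1$ has no zero at $y>0$. For $c>0$, a zero of $u_3\geq0$ would have $u_3''=-c\mu^2\psi<0$, which is impossible. The wall therefore has the property

> **(P)** $u_1$ vanishes only at $y=0$, and $u_3>0$ everywhere if $c>0$.

For $c=0$ we also have $u_3>0$, because $u_3$ solves a linear equation and $u_3(0)=\psi(0)>0$. This is the standard wall $u^{\rm st}$, on which the doublet with the smaller vacuum value changes sign. Its uniqueness is shown in section 3.3.

Let $L^{\rm st}$ be the operator (3.6) on this wall, and define

$$m_*^2=-\inf\operatorname{spec}L^{\rm st}.\tag{3.9}$$

This number depends only on $m_h$, $m_H$ and $\beta$. By (3.7), the standard wall is linearly unstable when $m<m_*$.

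The definition can be written in the original variables. Let $f_a(x)=v_a(x)/v$ be the two standard profiles and $k=f_1f_2/N$. Substituting $\sqrt N\,\zeta$ for the ground state of $L^{\rm st}$, and using $U=u_1''/u_1$, shows that $m_*$ is fixed by the nodeless decaying solution of

$$-\partial_x^2\zeta+\frac{\partial_x^2k}{k}\,\zeta=-m_*^2N^2\zeta .\tag{3.10}$$

### 3.2 Charge and CP-violating cores

Consider any wall on which $R_1$ changes sign only once, say at $y=0$. Applying (3.8) with $f=u_1$ on each half-line shows that $\langle h,Lh\rangle\ge0$ whenever $h(0)=0$. This is a single linear constraint, so $L$ has at most one negative eigenvalue.

By (3.5), every nonzero core component is an eigenfunction with eigenvalue $-m_i^2$. All nonzero core components must therefore have the same mass and be proportional to the nodeless ground state. If that mass is not the smallest one, (3.7) gives a negative mode in the lightest direction. We have shown:

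> **Selection rule.** If $m_A\ne m_C$, a wall on which $\mathrm{Re}\,\Phi_1^\dagger\Phi_2$ changes sign once cannot violate both charge and CP. If such a wall is linearly stable, its condensate can only be that of the lighter of $A$ and $H^\pm$.

This rule also holds away from alignment, since only $U$ and the equation for $u_3$ change there. In particular, the profiles of [4] with a charged condensate and a small nonzero $\xi$, obtained for $m_A\neq m_C$, cannot be exact static solutions.

We can now repeat the construction of section 3.1 with all five components free. Replacing the core components by their Euclidean norm, placed in a lightest core direction, does not raise $J$. We obtain a wall with property (P) and at most one nonzero core component, which is then strictly positive. This wall minimizes $E$ among all kink configurations, because any competitor splits at a zero of $u_1$ into two half-line competitors.

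### 3.3 General domain wall solution

We now compare a wall $u$ that satisfies (P) with an arbitrary kink configuration $\tilde u$, translated so that $\tilde u_1(0)=0$. No symmetry of $\tilde u$ is assumed. The following identity holds:

$$J[\tilde u]-J[u]=\sum_{i\in I}q_i(\tilde u_i)+\int dy\,D,\tag{3.11}$$

where the $q_i$ are built from the wall $u$, and

$$\begin{aligned}D={}&\tfrac79\psi^2\Big[\Big(\frac{\tilde\psi}\psi\Big)'\Big]^2+u_1^2\Big[\Big(\frac{\tilde u_1}{u_1}\Big)'\Big]^2+m_h^2\Big[G(\tilde\psi^2)-G(\psi^2)-G'(\psi^2)(\tilde\psi^2-\psi^2)\Big]\\&+u_3^2\Big[\Big(\frac{\tilde u_3}{u_3}\Big)'\Big]^2+c\mu^2u_3\psi\Big(\frac{\tilde u_3}{u_3}-\frac{\tilde\psi}\psi\Big)^2 .\end{aligned}$$

The second line is omitted for $c=0$. Every term of $D$ is non-negative.

To prove (3.11) for $c>0$, apply (3.8) to the pairs $(f,h)=(\psi,\tilde\psi)$, $(u_1,\tilde u_1)$ and $(u_3,\tilde u_3)$. The boundary terms at infinity vanish, because $f'\to0$ while $f$ has a nonzero limit. The boundary term for $u_1$ at the origin vanishes, because $u_1'(0)\ne0$ and $\tilde u_1^2=o(|y|)$. Next write

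$$-2\tilde u_3\tilde\psi=u_3\psi\Big(\frac{\tilde u_3}{u_3}-\frac{\tilde\psi}\psi\Big)^2-\frac\psi{u_3}\tilde u_3^2-\frac{u_3}\psi\tilde\psi^2 .$$

Apart from $D$ and the core terms of (3.4), the difference of the integrands now consists of three terms:

- $\tilde\psi^2-\psi^2$, whose coefficient is $U$ by (3.6);
- $\tilde u_1^2-u_1^2$, whose coefficient is $-u_1''/u_1=-U$;
- $\tilde u_3^2-u_3^2$, whose coefficient is $-u_3''/u_3+\mu^2-c\mu^2\psi/u_3=-U$.

Since $\psi^2=\sum_iu_i^2$, and likewise for $\tilde u$, they add up to $U\sum_{i\in I}(\tilde u_i^2-u_i^2)$. Together with the core terms this gives $\sum_{i\in I}[q_i(\tilde u_i)-q_i(u_i)]$. Finally, $q_i(u_i)=0$ by (3.5), which proves (3.11). For $c=0$ the proof is the same, with $u_3$ treated as a core component.

Suppose now that $L+m_0^2\ge0$. Then every term on the right of (3.11) is non-negative, so $u$ is a global minimizer.

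If $\tilde u$ has the same energy, all these terms vanish. Strict convexity of $G$ gives $\tilde\psi=\psi$. The remaining terms of $D$ and the boundary values give $\tilde u_1=u_1$, and also $\tilde u_3=u_3$ if $c>0$. It follows that $\sum_I\tilde u_i^2=\sum_Iu_i^2$. Moreover, $q_i(\tilde u_i)=0$ means that $\tilde u_i$ is either zero or a ground state of $L$ with $m_i=m_0$. Hence $\tilde u$ differs from $u$ only by a constant orthogonal transformation of the lightest core components.

We apply this first for $c>0$.

- Among competitors without core components, (3.11) has no $q_i$ terms. The standard wall is therefore the unique minimizer in its class.
- If $m\ge m_*$, then $L^{\rm st}+m^2\ge0$. The standard wall is the unique global minimizer.
- If $m<m_*$, the standard wall is unstable. The minimizer of section 3.2 must then have a positive core component of mass $m$. This component is the ground state of its own operator $L$, so $L+m^2\ge0$ and the uniqueness statement applies.

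> **Classification.** In the alignment limit with $\tan\beta\ne1$, the walls of lowest tension are, up to translations and constant electroweak transformations, exactly the following.

| Masses | Walls of lowest tension |
|---|---|
| $\min(m_A,m_C)\ge m_*$ | the standard wall |
| $m_C<m_A$ and $m_C<m_*$ | one charge-breaking wall, with $R_2\equiv0$ |
| $m_A<m_C$ and $m_A<m_*$ | two CP-conjugate neutral walls, with $R_2\ne0$ |
| $m_A=m_C<m_*$ | a degenerate family, with $(R_2,R_4,R_5)$ along any fixed direction |

The tension depends on $m_A$ and $m_C$ only through $m$. Uniqueness also explains the observation in [4] that the relative Goldstone angle always relaxes to the same value.

There are no metastable walls with property (P). On a linearly stable wall of this kind, a lightest core component is either the ground state of $L$, by section 3.2, or it vanishes and has $q_i\ge0$. In both cases $L+m_0^2\ge0$, so the wall is a global minimizer.

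The condensate switches on continuously. As $m\uparrow m_*$, the minimizers have bounded energy, so subsequences converge locally uniformly. By lower semicontinuity each limit is a minimizer at $m=m_*$, and is therefore the standard wall.

For $\tan\beta=1$, the positive function $u_3^{\rm st}$ is an eigenfunction of $L^{\rm st}$ with eigenvalue $-m_H^2$. Hence

$$m_*=m_H\qquad\text{for }\tan\beta=1\text{ and every }m_h .\tag{3.12}$$

The uniqueness statement now gives three cases.

- For $m>m_H$ there are two standard walls, related by $u_3\to-u_3$.
- For $m<m_H$, take the standard wall with $m_H$ replaced by $m$, and rotate $u_3$ into a lightest core direction. The table applies.
- For $m=m_H$ all these rotations are degenerate, so the condensate jumps at the threshold.

For example, for $m_C=m_h<m_H,m_A$ the lightest wall is

$$\phi_{1,2}=\frac1{2\sqrt2}\begin{pmatrix}\pm(1-T)\\1+T\end{pmatrix},\qquad T=\tanh\frac{m_hx}2,\qquad E=\frac{m_hv^2}3 .$$

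Profiles of this form are known from other two-field models [11].

### 3.4 Dependence of the threshold on the parameters of the 2HDM

We now bound $m_*$ by expressions that do not depend on $m_h$. We use units with $\mu=1$, so that $m_H=s$. On the standard wall we write $u=\psi(\sin\vartheta,0,\cos\vartheta,0,0)$ and define

$$S=\sin\vartheta,\quad C=\cos\vartheta,\quad w=C-c,\quad \tau=N'/N,\quad Y=N^{-2}-1\ge0,\quad \epsilon=1-c .$$

The equation for $\vartheta$ and the first integral are

$$(\psi^2\vartheta')'=-\psi^2wS,\qquad \vartheta'^2-w^2=m_h^2Y^2-4\tau^2 .\tag{3.13}$$

The equation for $\psi$ is $\frac{16}9\psi''/\psi=\vartheta'^2+w^2+m_h^2G'(\psi^2)$, where $G'=-\frac43Y-\frac13Y^2$. Eliminating $Y^2$ with (3.13), and computing $U=u_1''/u_1$, we find

$$\tau'=-2\tau^2+\tfrac14\vartheta'^2+\tfrac12w^2-\tfrac12m_h^2Y,\qquad U=\frac{\psi''}\psi-\vartheta'^2-Cw .\tag{3.14}$$

Truncating $\vartheta$ at $2\beta$ would lower $J$, so $\vartheta\le2\beta$. Equality is excluded by uniqueness for the first equation in (3.13). Thus $w>0$. For $y>0$ the function $\psi^2\vartheta'$ decreases to zero, so $\vartheta'>0$.

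**The slope of the wall.** Let $r=\vartheta'/w$ and $\Lambda=\sup r$. We claim that

$$r\ge1,\qquad \Lambda^2\le10,\qquad \Lambda\le1+\tfrac32\epsilon\quad\text{if }\epsilon\le\tfrac23 .\tag{3.15}$$

The function $K=\vartheta'^2-w^2$ tends to zero at infinity and obeys $K'=-6\tau\vartheta'^2$. At a negative minimum of $K$ we would have $\tau=0$, and then $K=m_h^2Y^2\ge0$ by (3.13). Hence $K\ge0$, which is $r\ge1$.

For the upper bounds we use $r'=S(r^2-1)-3\tau r$ on $y>0$. The ratio $\tau/S$ is bounded, since $\tau(0)=0$ and $\vartheta'(0)>0$. Suppose that $\tau\le bS$. If $r-1/r$ ever exceeded $3b$, then $r$ would blow up at a finite $y$. Thus $\Lambda$ is finite and $\Lambda-1/\Lambda\le3b$.

By (3.14),

$$\frac{d\tau}{d\vartheta}\le w\Big(\frac r4+\frac1{2r}\Big)\le aw,\qquad a=\max\Big\{\frac34,\ \frac\Lambda4+\frac1{2\Lambda}\Big\}.$$

Integrating gives $\tau\le a(S-c\vartheta)\le a\epsilon S$, so $\Lambda-1/\Lambda\le3a\epsilon$. If $\Lambda>2$, this reads $\Lambda^2\le(4+6\epsilon)/(4-3\epsilon)$. The right side is at most $10$, and it is at most $4$ when $\epsilon\le\frac23$. For $\epsilon\le\frac23$ we therefore have $\Lambda\le2$ and $\Lambda-1/\Lambda\le\frac94\epsilon$, which implies $\Lambda\le1+\frac32\epsilon$. This proves (3.15).

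**Upper bound.** For the positive function $h=\psi w^\nu$, equations (3.13) and (3.14) give

$$-\frac{Lh}h=\nu S^2+Cw-r^2B,\qquad B=\nu(1-\nu)S^2+w\,[c-(1-\nu)C].\tag{3.16}$$

Let $\nu$ be the positive root of $(1+c)\nu^2+\nu=2-c$. It lies in $[1-c,1]$, so $B\ge0$. Since $r\ge1$,

$$-Lh/h\le\nu^2(1-C^2)+(C-c)\big[(2-\nu)C-c\big].$$

The right side is a convex function of $C\in[c,1]$. By the choice of $\nu$, it equals $\nu^2s^2$ at both endpoints. Hence $Lh\ge-\nu^2m_H^2h$, and (3.8) yields

$$\frac{m_*}{m_H}\le\nu=\frac{\sqrt{9+4c-4c^2}-1}{2(1+c)} .\tag{3.17}$$

**Lower bounds.** For $\nu=1$, the right side of (3.16) is $1-cC-cr^2w\ge\epsilon(1-10c)$. Using $\psi w$ as a trial function gives

$$\frac{m_*^2}{m_H^2}\ge\frac{1-10c}{1+c}.\tag{3.18}$$

For larger $c$ we use the following known inequality [12]. If $U$ is real and decays exponentially, the negative eigenvalues $-\kappa_j^2$ of $-d^2/dy^2+U$ on the line satisfy $\sum_j\kappa_j\ge-\frac14\int U\,dy$. By section 3.2, the sum has at most one term here.

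Integration by parts gives $\int_0^\infty\psi''/\psi\,dy=\frac94\int_0^\infty\tau^2dy$. Integrating the first equation of (3.14) gives $\int_0^\infty\tau^2dy\le\int_0^\infty(\frac18\vartheta'^2+\frac14w^2)dy$. With $Cw=w^2+cw$ and $dy=d\vartheta/(rw)$, we obtain

$$m_*\ge\frac12\int_0^{2\beta}d\vartheta\,\Big[\frac{23}{32}\,rw+\frac{\frac7{16}w+c}r\Big].$$

We bound the integrand in two ways. Since $1\le r\le\Lambda$, it is at least $\frac{37}{32}w+c/\Lambda$. By the inequality of arithmetic and geometric means and $w\le\epsilon$, it is also at least $2w\big[\frac{23}{32}(\frac7{16}+\frac c\epsilon)\big]^{1/2}$. With $j=2\beta\cot2\beta$ we have $\int_0^{2\beta}w\,d\vartheta=s(1-j)$, and therefore

$$\frac{m_*}{m_H}\ge\frac{37}{64}(1-j)+\frac j{2\Lambda},\qquad \frac{m_*}{m_H}\ge(1-j)\sqrt{\frac{23}{32}\Big(\frac7{16}+\frac c\epsilon\Big)} .\tag{3.19}$$

The series of the cotangent and $(2\beta)^2\ge2\epsilon$ give $1-j\ge\frac23\epsilon+\frac4{45}\epsilon^2$. There are two cases.

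- For $\epsilon\le\frac23$, the first bound is at least $\frac12\big[\frac{37}{48}\epsilon+(1-\frac23\epsilon)/(1+\frac32\epsilon)\big]$. This exceeds $\frac38$, because $\frac{37}{32}\epsilon^2-\frac{49}{48}\epsilon+\frac14$ has no real root.
- For $\epsilon\ge\frac23$, we have $1-j\ge0.72\,\epsilon$ and $\epsilon^2(\frac7{16}+\frac c\epsilon)=\epsilon-\frac9{16}\epsilon^2\ge\frac5{12}$. The second bound then exceeds $0.39$.

Combining these estimates with (3.17) and (3.18), we find:

> **Size of the threshold.** For all $m_h$, $m_H$ and $\tan\beta$,
> $$\tfrac38\,m_H<m_*\le m_H .$$
> Uniformly in $m_h/m_H$, the ratio $m_*/m_H$ tends to $1$ as $\tan\beta\to1$, and to $\frac12$ as $\tan\beta\to0$ or $\infty$.

The value $\frac12$ is that of the classical Ising–Bloch transition [13].

For $\tan\beta=0.85$, equations (3.17) and (3.19) give $0.517<m_*/m_H<0.90$. Parameter point I of [4], with $(m_H,m_A,m_C)=(800,500,400)$ GeV, therefore has a purely charge-breaking wall. Point II, with all three masses equal to $200$ GeV, has the standard wall. The bounds also decide all eight parameter sets in Table I of [5] without solving a differential equation.

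**Comparison with the effective-mass criterion.** Evaluated on the standard wall, (1.1) reads $m_C^2<\frac12[m_H^2+m_h^2Y(0)]$. It fails in both directions.

- It is not sufficient. For $m_H=m_h$, the standard wall is $f_1=\cos\beta$, $f_2=\sin\beta\tanh(m_hx/2)$, and (1.1) becomes $m_C^2<m_H^2/(1+c)$. For every $c>0$ we have $\nu>1-c$, so $\nu^2=(2-c-\nu)/(1+c)<1/(1+c)$. As $\beta\to0$, the criterion overestimates $m_*$ by a factor $\sqrt2$.
- It is not necessary. For $\tan\beta=1$, equations (3.13) and (3.15) give $m_hY(0)\le3m_H$. The right side of (1.1) is then at most $\frac12(m_H^2+3m_hm_H)$, which lies below $m_*^2=m_H^2$ whenever $m_H>3m_h$. As $m_H/m_h\to\infty$, the criterion underestimates $m_*$ by a factor $\sqrt2$.

## 4 SM fermions scattering off the domain walls

It was pointed out in [4] that a wall which violates both charge and CP might scatter quarks and antiquarks differently, and so generate a net electric charge. The classification excludes this for the lightest wall when $m_A\ne m_C$. We neglect the CKM phase.

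If $R_4=R_5=0$, equation (3.2) preserves a common isospin direction of the two doublets. Electromagnetism is then unbroken everywhere, and up-type quarks cannot turn into down-type quarks.

On the charge-breaking wall we can choose $R_2=R_5=0$, and (3.2) then keeps both doublets real. The Dirac equation in this background is invariant under CP followed by a half-turn about an axis lying in the wall. Summed over helicities and transverse directions, the rates for $t\to b$ and $\bar t\to\bar b$ are therefore equal. Scattering of a CP-symmetric plasma off a relaxed wall produces no net charge.

## 5 Summary and conclusions

We determined the lightest domain wall of the aligned $Z_2$-symmetric 2HDM for all masses and all $\tan\beta$. The coordinate $dy=N\,dx$ leads to the identity (3.11), which turns linear stability into global minimality and uniqueness. The phase diagram is governed by one threshold $m_*$, given exactly by (3.10) and bounded explicitly by (3.17)–(3.19). The wall carries the condensate of the lighter of $A$ and $H^\pm$ precisely when that particle is lighter than $m_*$.

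These results hold at tree level and zero temperature, with an exact $Z_2$ symmetry. Only the selection rule has been proved away from alignment. We have not excluded heavier metastable walls that violate (P), such as those on which the doublet with the larger vacuum value changes sign. Walls in a network that is still relaxing can also carry both condensates for some time. For intermediate $\tan\beta$ our bounds leave a window, within which $m_*$ has to be computed from (3.10).
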